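# A convexity proof of the cell decomposition of the Fulton–MacPherson operad

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $FM$ be the Fulton–MacPherson operad of the plane, and let $\mathcal C$ be the family of cactus complexes. A *metatree* is a rooted tree with labelled leaves, whose internal edges are black or white and whose vertices are labelled by cells of $\mathcal C$. We give a short, elementary proof of the following theorem.

**Theorem** (Salvatore [S1, Theorem 1.1]).

1. *$FM(k)$ has a $\Sigma_k$-equivariant regular CW decomposition whose cells are indexed by the metatrees with $k$ leaves.*
2. *The composition $FM(k)\times FM(n_1)\times\dots\times FM(n_k)\to FM(n_1+\dots+n_k)$ maps each product of cells onto a cell.*
3. *The operad of cellular chains $C_*(FM)$ is isomorphic to the cobar–bar resolution $\Omega B\,C_*(\mathcal C)$.*

**Previous work.** Getzler and Jones proposed an operadic decomposition of $FM$, but Tamarkin showed that it is not a CW structure (see [Bo]). Kontsevich and Soibelman [KS] conjectured an analogue of the theorem with their minimal operad in place of $C_*(\mathcal C)$. Bottman [Bo] constructs a different cellular operad and conjectures that it is isomorphic to $FM$.

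The only proof of the theorem that I know is Salvatore's, and the later papers [RS, Ch] build on his method. It encodes a configuration by the flow lines of $\prod(z-z_i)^{a_i}$, and inverts this encoding by gluing Riemann surfaces and applying uniformization. It then studies how flow lines degenerate at the boundary. Finally, two constructions based on an operad isomorphism $FM\cong WFM$ [S2] remove unwanted rotations and the dependence on the weights $a_i$.

**What is new.** The theorem and the abstract cell complex of §3 are Salvatore's. The identification of that complex with $FM$ is new. We view a cactus as a noncrossing decomposition of a measure on the circle, and use one rule:

> Put each point at the barycentre of its lobe. Then shrink each cluster towards its barycentre by the amount written on its edge.

This map is bijective because every point of a certain convex body splits in a unique way (§4). Its formula visibly extends to the boundary. The remaining data range over a convex set, and a single collar formula removes them (§5). Absorbing parameters in a collar is an idea of [S1], but we do not need $FM\cong WFM$. The proof uses no complex analysis, no flows and no correction of rotations.

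The convex body is a set of *fusions* of a measure, in the sense of Elton and Hill. The proof of Lemma 4(a) is the classical argument that produces power diagrams; see [KMSW, Bi] for related uses of it, including recursive ones. Cacti appear as partitions of the circle in [S3, §4].

No lemma of [S1] is used. Beyond textbook facts and the definitions of the two operads, we cite one purely algebraic result: the description of $\Omega B$ by trees with labelled edges, stated in §6.

## 2. Conventions

Operads are indexed by finite sets. They have nothing in arity $0$ and only the unit in arity $1$, so we assume $|I|\ge2$ unless stated otherwise. All constructions are natural for bijections of $I$, which gives equivariance.

A *tree* on $I$ is a set $T$ of subsets of $I$ of size at least $2$, called vertices, such that $I\in T$ and any two vertices are nested or disjoint. We identify $T'=T\setminus\{I\}$ with the set of internal edges. For $S\in T$, let $\operatorname{in}S$ be the partition of $S$ into the maximal proper subsets that are vertices or singletons. We write $I/S$ for $I$ with $S$ collapsed to one element.

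Let $\operatorname{Sph}(A)$ be the sphere of nonconstant maps $A\to\mathbb C$ modulo translations and positive dilations. Let $F(I)\subset\operatorname{Sph}(I)$ consist of the injective maps. Then $FM(I)$ is the closure of $F(I)$ in $\prod_{A\subset I,\,|A|\ge2}\operatorname{Sph}(A)$. This is the usual definition by blow-ups, because the oriented blow-up of $\operatorname{Sph}(I)$ along the diagonal of $A$ is the closure of the graph of restriction to $A$.

For $x\in FM(I/S)$ and $y\in FM(S)$, the component $(x\circ_Sy)_A$ is $y_A$ if $A\subset S$. Otherwise it is the pullback of $x_{\bar A}$, where $\bar A$ is the image of $A$ in $I/S$. Put $\partial FM(I)=FM(I)\setminus F(I)$.

We use two standard facts.

**(F)** *Every $x\in FM(I)$ is uniquely a composite, along a tree $R$, of points of $F(\operatorname{in}U)$, $U\in R$.* Indeed, the fibres of $x_I$ are the inputs of the root. By continuity, $x_I$ determines $x_A$ whenever $A$ meets two fibres. The components inside a fibre $B$ form a point of $FM(B)$, and we induct.

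**(P)** *For metrizable spaces with $X$ compact, a continuous bijection $P\times X\to Y$ of spaces over $P$ is a homeomorphism.* Indeed, it is proper.

## 3. The cell complex

### Cacti

A *word* on $I$ is a sequence $w_1\dots w_m$ that contains every element of $I$, has no two equal neighbours, and has no subsequence $ijij$ with $i\ne j$. Its cell is the product of simplices
$$\Delta_w=\Big\{t\in[0,1]^m:\ \sum_{w_r=i}t_r=1\text{ for all }i\in I\Big\}.$$
The cactus complex $\mathcal C(I)$ of McClure and Smith is glued from these cells by deleting $w_r$ when $t_r=0$.

In a word, between any two occurrences of a letter lie *all* the occurrences of some other letter. Hence distinct faces of $\Delta_w$ give distinct words, and $\mathcal C(I)$ is a regular CW complex. By considering a closest pair of equal letters, we also see that some letter occurs only once.

By a *measure* we mean a finite positive measure on the unit circle with an $L^1$ density, and we use the $L^1$ metric. A nonzero measure has a mass $|\mu|$ and a barycentre $b(\mu)=|\mu|^{-1}\int\zeta\,d\mu(\zeta)\in\mathbb C$.

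A *type* on $I$ is a pair $p=(a,\mu)$, where $a\in(0,\infty)^I$ and $\mu$ is a measure of mass $\sum a_i$. The types form a convex set $P(I)$. A *decomposition of type $p$* is a family of measures $(\mu_i)_{i\in I}$ with $\sum\mu_i=\mu$ and $|\mu_i|=a_i$. For $B\subset I$, write $\mu_B=\sum_{i\in B}\mu_i$ and $a_B=\sum_{i\in B}a_i$.

Two nonzero measures are *separated* if they are concentrated on opposite sides of a line, that is, on complementary arcs. A *cactus* is a decomposition whose members, called *lobes*, are pairwise separated.

Given a type $p$ and $t\in\Delta_w$, go anticlockwise from $1$ and cut $\mu$ into consecutive pieces of masses $a_{w_r}t_r$. Give the $r$-th piece to the lobe $w_r$.

**Lemma 1.** *Cutting is a homeomorphism from $P(I)\times\mathcal C(I)$ to the space of cacti indexed by $I$.*

*Proof.* The lobes are separated because $w$ contains no $ijij$. Conversely, given a cactus, choose a separating line for each pair of lobes. These lines and the point $1$ divide the circle into finitely many arcs, each charged by at most one lobe. Discard the null arcs and merge consecutive arcs of the same lobe. This gives the unique word $w$ and interior point of $\Delta_w$ that produce the cactus.

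The initial piece of $\mu$ of mass $c$ and the initial piece of $\mu'$ of mass $c'$ are at distance at most $2\|\mu-\mu'\|+|c-c'|$. So cutting is continuous, and (P) applies. ∎

A cactus is *compatible* with a tree $T$ if $(\mu_B)_{B\in\operatorname{in}S}$ is a cactus for every $S\in T$. We call this the cactus *at* $S$. To obtain its word from $w$, delete the letters outside $S$, replace each remaining letter by its block, and merge equal neighbours. Compatibility says that none of the resulting sequences contains $ijij$. It therefore defines a subcomplex $\mathcal C_T\subset\mathcal C(I)$, independent of $p$. Note that $\mathcal C_T\subset\mathcal C_{T\setminus\{S\}}$ for $S\in T'$.

Taking the cacti at the vertices gives a map $\mathcal C_T\to\prod_{S\in T}\mathcal C(\operatorname{in}S)$. It is bijective by Lemma 1: to invert it, cut $\mu$ as the root prescribes, then cut each lobe as its vertex prescribes, and so on. In coordinates, it adds the masses $a_{w_r}t_r$ of merged letters and divides by $a_B$. So it depends on $p$ only through $a$, and it maps each open cell affinely into an open product cell that does not depend on $a$. Its inverse
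$$\theta_{T,a}:\prod_{S\in T}\mathcal C(\operatorname{in}S)\longrightarrow\mathcal C_T$$
is therefore a cellular homeomorphism. It is continuous in $a$ by (P).

For $T=\{I,S\}$ and $a=(1,\dots,1)$, this is the usual insertion of cacti, which defines the operad structure of $C_*(\mathcal C)$. Any other $a$ gives the same chain map, since a homotopy through cellular maps does not change the map on cellular chains.

### Edge lengths

Put
$$X(I)=\bigcup_T\ \mathcal C_T\times[0,1]^{T'},\qquad E(I)=P(I)\times X(I).$$
Here the lengths $\ell\in[0,1]^{T'}$ are extended by zero to all subsets of $I$, so $X(I)$ is a compact subset of $\mathcal C(I)$ times a cube. By Lemma 1, a point $e\in E(I)$ is a cactus of measures together with lengths. Its *shape* is the tree $\{I\}\cup\{S:\ell_S>0\}$. Let $\partial X(I)$ be the set where some length is $1$, and let $X^\circ(I)$ be its complement.

A metatree $\sigma$ consists of a tree $T$, a colouring of $T'$, and a word $w_S$ on $\operatorname{in}S$ for each $S\in T$. Let $X_\sigma\subset X(I)$ be the set of points of shape $T$ with word $w_S$ at each $S$, with $0<\ell_S<1$ on black edges and $\ell_S=1$ on white edges.

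**Lemma 2.** *The $X_\sigma$ are the open cells of a regular CW structure on $X(I)$.*

*Proof.* They partition $X(I)$. The map $\theta_{T,a}\times\mathrm{id}$ embeds the polytope $\prod_S\Delta_{w_S}\times[0,1]^{\rm black}\times\{1\}^{\rm white}$ and maps its interior onto $X_\sigma$. An open face on which no length vanishes maps onto another $X_\tau$.

Consider an open face on which some lengths vanish, leaving the shape $T_0\subsetneq T$. Compatibility with $T$, and the words at the vertices of $T$, are determined by the words at the vertices of $T_0$. So this face maps onto a union of sets $X_\tau$ of shape $T_0$. Thus the boundary of the polytope maps onto a union of cells, necessarily of smaller dimension. ∎

### Realizations

Cutting $e\in E(I)$ at an edge $S$ gives two points:

- $e|S\in E(S)$, which keeps the lobes and lengths inside $S$;
- $e/S\in E(I/S)$, which merges those lobes into the single lobe $\mu_S$ and keeps the other lobes and edges.

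If $e$ has type $(a,\mu)$, then $e/S$ has type $(a/S,\mu)$, where $a/S$ adds up the weights in $S$. The point $e|S$ has type $(a|S,\mu_S)$, and $\mu_S$ is a lobe of $e/S$. Conversely, any two points of these types come from a unique $e$ with $\ell_S=1$. The metatree of this $e$ is obtained by grafting their metatrees along a white edge.

A *realization* is a natural family of continuous maps $\Psi:E(I)\to FM(I)$ such that:

**(R1)** $\Psi(e)=\Psi(e/S)\circ_S\Psi(e|S)$ whenever $\ell_S=1$;

**(R2)** for each type $p$, the map $\Psi_p=\Psi(p,\cdot)$ sends $X^\circ(I)$ bijectively onto $F(I)$.

**Lemma 3.** *Given a realization in arities less than $|I|$, formula (R1) defines a continuous family of homeomorphisms $\psi_p:\partial X(I)\to\partial FM(I)$. Consequently, in any realization each $\Psi_p:X(I)\to FM(I)$ is a homeomorphism.*

*Proof.* Let $R=\{I\}\cup\{S:\ell_S=1\}$. Cutting $e$ at all the edges of $R$ gives pieces $e_U$, $U\in R$, all of whose lengths are less than $1$. For every choice of $S\in R'$, the right side of (R1) is the composite of the $\Psi(e_U)$ along $R$. So $\psi$ is well defined. It is continuous because it is so on each closed set $\{\ell_S=1\}$.

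By (F), a point of $\partial FM(I)$ is uniquely a composite of configurations $x_U$ along a tree $R\neq\{I\}$. Solve the equations $\Psi(e_U)=x_U$ starting from the root. The type of $e_U$ is determined by $p$ and by the piece at the parent of $U$, so by (R2) each equation has exactly one solution. Hence $\psi_p$ is bijective. Both assertions now follow from compactness. ∎

## 4. The barycentre map

### A convex body

In this subsection $|I|=1$ is allowed. Fix a type $p=(a,\mu)$. A decomposition $(\mu_i)$ *represents* the point $(b(\mu_i))_{i\in I}$ of the affine space
$$V_p=\Big\{z\in\mathbb C^I:\ \sum a_iz_i=|\mu|\,b(\mu)\Big\}.$$
Let $K_p\subset V_p$ be the set of represented points. The densities $(d\mu_i/d\mu)_i$ form a closed bounded convex, hence weakly compact, subset of $L^2(\mu)^I$. The set $K_p$ is a continuous linear image of it, so $K_p$ is compact and convex. Write $K_p^\circ$ and $\partial K_p$ for its interior and boundary in $V_p$.

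**Lemma 4.**

(a) *If $(\mu_i)$ represents a point of $\partial K_p$, then $(\mu_B)_{B\in\pi}$ is a cactus for some partition $\pi$ of $I$ with at least two blocks.*

(b) *The constant point $o_p=(b(\mu))_{i\in I}$ lies in $K_p^\circ$. Every point of $K_p^\circ$ is represented by a decomposition with all $\mu_i\ge\varepsilon\mu$, for some $\varepsilon>0$.*

(c) *A cactus is the only decomposition of its type with its barycentres.*

*Proof.* (a) Consider all families of measures $(\nu_i)$ with sum $\mu$ and arbitrary masses. Their moments $(|\nu_i|,\int\zeta\,d\nu_i)_i$ form a convex set $Z$ in the affine space of tuples with sum $(|\mu|,\int\zeta\,d\mu)$. The map $z\mapsto(a_i,a_iz_i)_i$ identifies $K_p$ with the slice of $Z$ where the masses are $a_i$. So the moments of $(\mu_i)$ are not an interior point of $Z$.

A supporting hyperplane gives affine functions $L_i:\mathbb C\to\mathbb R$, not all equal, such that $(\mu_i)$ maximizes $\sum_i\int L_i\,d\nu_i$. The maximum is $\int\max_jL_j\,d\mu$, so each $\mu_i$ is concentrated where $L_i=\max_jL_j$. Partition $I$ according to equality of the $L_i$. If $i$ and $j$ lie in different blocks $B$ and $B'$, then $\mu_B$ is concentrated on $\{L_i\ge L_j\}$ and $\mu_{B'}$ on $\{L_i\le L_j\}$. Both sets are nonempty, so $\{L_i=L_j\}$ is a line, and it separates the two measures.

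(b) The point $o_p$ is represented by $(a_i\mu/|\mu|)_i$. No partial sums of this family are separated, so $o_p$ is interior by (a). Any interior point has the form $\delta o_p+(1-\delta)z'$ with $0<\delta<1$ and $z'\in K_p$. Take the same combination of decompositions.

(c) We may assume $|I|\ge2$. Some letter $i$ occurs only once in the word of the cactus. Then $\mu_i$ is the restriction of $\mu$ to a half-plane $\{L>0\}$, with $L$ affine. Let $(\mu'_j)$ have the same type and barycentres, so that $\int L\,d(\mu_i-\mu_i')=0$. Since $0\le\mu_i'\le\mu$, we have $L\cdot(\mu_i-\mu_i')\ge0$. Hence $\mu_i'=\mu_i$. Remove this lobe and induct. ∎

A *splitting* of $z\in V_p$ consists of a partition $\pi$ of $I$ and a cactus $(\nu_B)_{B\in\pi}$ with sum $\mu$ and masses $a_B$, such that
$$z|B\in K^\circ_{(a|B,\,\nu_B)}\quad\text{for all }B\in\pi.$$

**Proposition 5.** *A point $z\in V_p$ has a splitting if and only if $z\in K_p$. The splitting is unique, and it has at least two blocks if and only if $z\in\partial K_p$.*

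*Proof.* Let $(\mu_i)$ represent $z\in K_p$. Choose $\pi$ with as many blocks as possible such that $(\mu_B)_{B\in\pi}$ is a cactus. This is a splitting, since otherwise Lemma 4(a) would subdivide a block.

Conversely, let $(\pi,\nu)$ be a splitting of $z$. By Lemma 4(b), we can represent each $z|B$ by a decomposition $(\mu_i)_{i\in B}$ of $\nu_B$ with $\mu_i\ge\varepsilon\nu_B$. Together these represent $z$, so $z\in K_p$.

Let $(\pi',\nu')$ be another splitting. The families $(\mu_{B'})_{B'\in\pi'}$ and $\nu'$ have the same type. They also have the same barycentres, namely the weighted means of $z$ over the blocks. By Lemma 4(c) they are equal. So $\mu_i$ and $\mu_j$ are separated when $i$ and $j$ lie in different blocks of $\pi'$. By construction, they are not separated when $i$ and $j$ lie in the same block of $\pi$. Thus $\pi$ refines $\pi'$. By symmetry $\pi=\pi'$, and then $\nu'_B=\mu_B=\nu_B$.

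Finally, the one-block partition gives a splitting exactly when $z\in K_p^\circ$. ∎

### The map

For $e\in P(I)\times\mathcal C_T\times[0,1]^{T'}$, define $z(e)\in\mathbb C^I$ recursively. For $i\in B\in\operatorname{in}I$, put
$$z(e)_i=\begin{cases}b(\mu_i)&\text{if }B=\{i\},\\ \ell_B\,b(\mu_B)+(1-\ell_B)\,z(e|B)_i&\text{otherwise.}\end{cases}\tag{1}$$
Edges of length $0$ have no effect, so $z(e)$ does not depend on the choice of $T$. The point $z(e)_i$ is a convex combination of barycentres of parts of $\mu_B$. Since the $\mu_B$ are pairwise separated,
$$z(e)_i\ne z(e)_j\quad\text{if $i$ and $j$ lie in different blocks of }\operatorname{in}I.\tag{2}$$

**Proposition 6.** *For each type $p$, the map $z$ is a bijection from $X^\circ(I)$ onto the set of points of $\partial K_p$ with distinct coordinates.*

*Proof.* We induct on $|I|$. Separating off the root of its shape, we see that a point of $\{p\}\times X^\circ(I)$ amounts to the following data:

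- a partition $\pi$ with at least two blocks, and a cactus $(\nu_B)_{B\in\pi}$ with sum $\mu$ and masses $a_B$;
- for each block with $|B|\ge2$, a length $\ell_B\in(0,1)$ and a point $e|B\in\{p_B\}\times X^\circ(B)$, where $p_B=(a|B,\nu_B)$.

By induction, $z(e|B)$ runs exactly once through the points of $\partial K_{p_B}$ with distinct coordinates. Formula (1) reads $z(e)|B=\ell_B\,o_{p_B}+(1-\ell_B)\,z(e|B)$. These are polar coordinates in the convex body $K_{p_B}$. So $z(e)|B$ runs exactly once through the points of $K^\circ_{p_B}$ with distinct coordinates.

In view of (2), the data therefore amount to a point of $V_p$ with distinct coordinates, together with a splitting of it that has at least two blocks. Now apply Proposition 5. ∎

**Proposition 7.** *There is a realization $\Phi$.*

*Proof.* On $P(I)\times\mathcal C_T\times[0,1]^{T'}$, define
$$\Phi(e)_A=\big[\,z(e|U)\,|\,A\,\big]\in\operatorname{Sph}(A),$$
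where $U$ is the smallest vertex of $T$ containing $A$, and $e|I=e$. The set $A$ meets two blocks of $\operatorname{in}U$. So the restriction is nonconstant by (2), and the formula is continuous.

If all lengths are less than $1$, then $z(e)|U$ differs from $z(e|U)$ by a translation and a positive dilation. In this case $\Phi(e)$ is the point $[z(e)]$ of $F(I)$. In general, $\Phi(e)$ is the limit of such points, obtained by multiplying all lengths by $u$ and letting $u\uparrow1$. Hence $\Phi(e)$ lies in $FM(I)$ and is independent of $T$, and $\Phi$ is continuous on $E(I)$.

Since $o_p$ is an interior point of $K_p$, the projection $\partial K_p\to\operatorname{Sph}(I)$ is bijective. So Proposition 6 gives (R2).

If $\ell_S=1$, formula (1) moves all the points of $S$ to $b(\mu_S)$, just as if $\mu_S$ were a single lobe. So the components of $\Phi(e)$ with $A\not\subset S$ are pulled back from $\Phi(e/S)$. Those with $A\subset S$ are the components of $\Phi(e|S)$ by definition. This is (R1). ∎

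## 5. Removing the type

Each $\Phi_p$ transports the cells of $X(I)$ to $FM(I)$. We now deform $\Phi$ until the resulting cells no longer depend on $p$.

**Proposition 8.** *There is a continuous family of realizations $\Phi^s$, $0\le s\le1$, such that $\Phi^0=\Phi$ and each set $[\sigma]:=\Phi^1_p(X_\sigma)$ is independent of $p$.*

*Proof.* Suppose the family has been constructed in arities less than $|I|$, and write $X=X(I)$. Lemma 3 gives homeomorphisms $\psi_{s,p}:\partial X\to\partial FM(I)$. By (R1) they are jointly continuous in all variables, and $\psi_{0,p}=\Phi_p|\partial X$. (If $|I|=2$, both boundaries are empty.)

Suppose $\sigma$ is grafted from $\sigma'$ and $\sigma''$ along a white edge $S$. As $e$ runs through $\{p\}\times X_\sigma$, the point $e/S$ runs through $X_{\sigma'}$. For each fixed $e/S$, the point $e|S$ runs through $X_{\sigma''}$ with a fixed type. By induction the types do not affect the images of cells, so
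$$\psi_{1,p}(X_\sigma)=[\sigma']\circ_S[\sigma''].\tag{3}$$
In particular, the image under $\psi_{1,p}$ of each cell of $\partial X$ is independent of $p$.

Let $p_0$ be the type with all $a_i=1$ and $\mu$ uniform. Given $(s,p)$, put $q=(1-s)p+sp_0$. Let $c:[0,1]\to[0,1]\times P(I)$ be the path that is affine on each third of the interval and satisfies
$$c(0)=c(\tfrac13)=(0,q),\qquad c(\tfrac23)=(s,q),\qquad c(1)=(s,p).$$
Then $g_u=\Phi_q^{-1}\circ\psi_{c(u)}$ is a homeomorphism of $\partial X$, equal to the identity for $u\le\frac13$. By (P) it is jointly continuous in all variables.

Write $u\cdot y$ for the point $y$ with all its lengths multiplied by $u$. Every point of $X$ with $\ell\ne0$ is uniquely $u\cdot y$ with $0<u\le1$ and $y\in\partial X$. Define
$$\Phi^s_p(u\cdot y)=\Phi_q\big(u\cdot g_u(y)\big),\qquad\Phi_p^s=\Phi_q\ \text{ on }\{\ell=0\}.$$
This map equals $\Phi_q$ wherever $\max\ell\le\frac13$, so it is jointly continuous in all variables. It is natural because $p_0$ is symmetric. It is $\Phi_q$ preceded by a bijection that preserves $\max\ell$, which gives (R2). At $u=1$ it equals $\psi_{s,p}$, which gives (R1). For $s=0$ the path $c$ is constant at $(0,p)$, so $\Phi^0_p=\Phi_p$.

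Now let $s=1$, so that $q=p_0$. The image under $g_u$ of each cell of $\partial X$ is independent of $p$. For $u\le\frac23$ this holds because $c(u)$ is independent of $p$, and for $u\ge\frac23$ it holds by (3). The metatree of $u\cdot y$ depends only on $u$ and the metatree of $y$. So for each $u>0$, the set $\{y\in\partial X:u\cdot y\in X_\sigma\}$ is a union of cells. It follows that $\Phi^1_p(X_\sigma)$ is independent of $p$. ∎

**Proof of parts 1 and 2 of the Theorem.** By Lemma 3, $\Phi^1_{p_0}:X(I)\to FM(I)$ is a natural homeomorphism. By Lemma 2, the sets $[\sigma]$ are therefore the open cells of an equivariant regular CW structure on $FM(I)$.

Equation (3) says that $[\sigma']\circ_S[\sigma'']=[\sigma]$. The same holds for closed cells by compactness. Full compositions are iterated partial compositions, so part 2 follows. ∎

## 6. Cellular chains

Let $O$ be an operad in chain complexes with $O(0)=0$ and $O(1)=\mathbb Z$. Let $H=C_*([0,1])$, with vertices $[0]$ and $[1]$. The complex $WO(I)$ is the quotient of
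$$\bigoplus_T\ \bigotimes_{S\in T}O(\operatorname{in}S)\otimes H^{\otimes T'}$$
by the relation that contracts an edge labelled $[0]$ and composes the labels of its ends. Composition in $WO$ grafts trees and labels the new edge $[1]$. Berger and Moerdijk [BM, Theorem 8.5.4] show that $WO\cong\Omega BO$ as dg operads. Here the edges of degree one are those of the bar construction, and the edges labelled $[1]$ are those of the cobar construction.

**Proof of part 3.** Take $O=C_*(\mathcal C)$. The summand of $T$ above is, signs included, the cellular chain complex of
$$D_T=\prod_{S\in T}\mathcal C(\operatorname{in}S)\times[0,1]^{T'}.$$
For $p=(a,\mu)$, consider the map $\chi_{T,p}=\Phi^1_p\circ(\theta_{T,a}\times\mathrm{id}):D_T\to FM(I)$. It has three properties.

(i) It maps the open cells on which no length vanishes homeomorphically onto the cells $[\sigma]$ of shape $T$, one onto each.

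(ii) On the face $\ell_S=0$, it equals $\chi_{T\setminus\{S\},p}$ preceded by the insertion of cacti along the edge $S$, taken with the weights $a_B$. This follows from the definition of $\theta$.

(iii) On the face $\ell_S=1$, which is $D_{T/S}\times D_{T|S}$ for the two trees obtained by cutting at $S$, property (R1) gives
$$\chi_{T,p}(d',d'')=\chi_{T/S,\,p'}(d')\ \circ_S\ \chi_{T|S,\,p''(d')}(d'').$$
Here $p'=(a/S,\mu)$, and $p''(d')=(a|S,\mu_S)$ depends continuously on $d'$.

By (i), (ii) and induction on $|T|$, each $\chi_{T,p}$ is cellular. Its chain map is independent of $p$ because $P(I)$ is convex. By (ii), these chain maps induce a natural chain map
$$\chi:WO(I)\to C_*(FM(I)).$$
The source is spanned by the cells of the $D_T$ with no label $[0]$. By (i), $\chi$ sends these bijectively to a basis of the target. So $\chi$ is an isomorphism.

In (iii), move $p''(d')$ along a straight line in $P(S)$ to a constant. This is a homotopy through cellular maps, since $\circ_S$ is cellular by part 2. Hence $\chi$ takes grafting to the composition of $C_*(FM)$. Therefore $C_*(FM)\cong WO\cong\Omega B\,C_*(\mathcal C)$ as dg operads. ∎
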